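\documentclass[preprint,pre,12pt]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\res}{res}
\newcommand{\Rea}{\mathrm{Re}\,}
\newcommand{\Ima}{\mathrm{Im}\,}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Universal limit of local spectral statistics for the random matrices of barrier billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogomolny associated with each barrier billiard a unitary Cauchy matrix multiplied by independent random phases. He argued, heuristically and numerically, that its local spectral statistics does not depend on the billiard parameters. This universality statement is proved here. For every position of the barrier, rational or irrational, the unfolded eigenphases converge in the semiclassical limit to one and the same point process, and all nearest-neighbour distributions converge with them. The limit is constructed from the spectrum of a random Hilbert-Schmidt operator which contains no billiard parameter. The analogous result holds for the levels defined by the propagating-mode quantisation condition of long billiards, where the randomness of the phases is derived. The proof reduces the eigenvalue problem to a random interpolation problem whose solution obeys exact Pfaffian formulas.
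\end{abstract}

\maketitle

\section{Introduction}

No general theory describes the quantum spectra of pseudo-integrable billiards \cite{richens}. The standard example is a rectangle with a barrier, whose numerically computed level statistics is close to the semi-Poisson one \cite{wiersig}. Let $b$ be the width of the billiard and $h$ the distance from the barrier to a side parallel to it. Three channels of widths $h_1=b$, $h_2=b-h$, $h_3=h$ meet at the barrier tip. They are closed by walls at distances $a_1,a_2,a_3$ from the tip, and a rectangle has $a_2=a_3$.

Bogomolny \cite{B1,B2} solved the scattering problem for this junction. After discarding evanescent modes and treating the propagation phases as random, he obtained the $N\times N$ unitary matrix
\begin{equation}
B_{\mu\nu}=e^{i\Phi_\mu}S_{\mu\nu},\qquad S_{\mu\nu}=\frac{L_\mu L_\nu}{x_\mu+x_\nu},\qquad
L_\mu^2=2x_\mu\prod_{\nu\neq\mu}\frac{x_\mu+x_\nu}{x_\mu-x_\nu}.
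\label{B}
\end{equation}
The $\Phi_\mu$ are independent and uniform on $[0,2\pi)$, and $x_\mu=(-1)^{\mu+1}t_\mu$ with $1\geq t_1>\dots>t_N>0$. We call the $t_\mu$ nodes. For the billiard at momentum $k$ they are the real positive numbers among
\begin{equation}
t=\sqrt{1-\Big(\frac{\pi n}{kh_\beta}\Big)^2},\qquad n\geq1,\quad\beta=1,2,3.
\label{nodes}
\end{equation}
For rational $h/b$ some of them coincide in triples. Removing the trivial eigenfunctions of the rectangle leaves one node from each triple \cite{B2}. We refer to this as the reduced matrix.

The main conclusions of \cite{B2} are that the local statistics of \eqref{B} is universal for almost all billiard parameters and that semi-Poisson formulas approximate it well. They rest on a Wigner-type surmise and on numerics. The case of rational $h/b$ with $a_2\neq a_3$ was left open. Later the level compressibility $1/2$ was obtained from the transition matrix $|B_{\mu\nu}|^2$ \cite{B3}. In \cite{B4} the matrix was compared heuristically with a compact Ruijsenaars-Schneider ensemble, which is solvable by action-angle variables \cite{BGS}. That solution does not cover \eqref{B}. To my knowledge, these and other published works do not establish that the local statistics of \eqref{B} has a limit.

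The aim here is to prove that the limit exists, to construct it, and to show that it is universal. It is useful to let the phases rotate with different speeds. Take weights $\ell_\mu\geq0$ with $\sum\ell_\mu=1$, put $\hat\ell=\mathrm{diag}(\ell_\mu)$, and define the levels as the real solutions $E$ of
\begin{equation}
\det\big(1-e^{2\pi iE\hat\ell}B\big)=0.
\label{secular}
\end{equation}
They form a stationary point process $\Xi_N$ of mean density one. For $\ell_\mu=1/N$ they are the unfolded eigenphases of $B$, up to a reflection which preserves their law.

Throughout, $I$ is an arbitrary compact subinterval of $(0,1)$, and $C,c$ are positive constants independent of $N$ which may depend on $I$. Consider a sequence of nodes and weights with $N\to\infty$ obeying three conditions.
\begin{itemize}
\item[(R1)] The function $\sigma(s)=(-1)^{\#\{\mu:\,t_\mu>s\}}$ satisfies $|\int_0^t\sigma(s)ds|\leq CN^{-c}$ for $0\leq t\leq1$.
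\item[(R2)] The measures $\sum\ell_\mu\delta_{t_\mu}$ converge weakly to a probability measure $\ell$ on $(0,1)$ with locally bounded density, and $\ell_\mu\leq C/N$ for $t_\mu\in I$.
\item[(R3)] For each $I$ and $\epsilon>0$ there is $D$ such that, for large $N$, all but $\epsilon N$ of the nodes $t_\mu\in I$ satisfy $\#\{\nu\neq\mu:|t_\nu-t_\mu|\leq r\}\leq DNr$ for every $r>0$.
\end{itemize}
The nodes in $I$ satisfying the last inequality are called good. The total weight of the other nodes can be made arbitrarily small by the choice of $I$ and $D$.

\begin{theorem}
Under (R1)--(R3), $\Xi_N$ converges in law to a stationary point process $\Xi_\ell$ of unit density which depends only on $\ell$. All nearest-neighbour distributions $P_n(s)$ converge weakly to those of $\Xi_\ell$.
\end{theorem}

The limit is built from a random even function $f$, holomorphic outside $[-1,1]$, whose law is fixed by explicit cumulants and has no free parameter. The boundary values of $\ln|f|$ form a Gaussian field $H$, which defines a measure $\Gamma_f\propto e^{H}\ell$. One member $z_j$ of each pair of opposite zeros of $f$ is selected by a fair coin, with the same choice for $z_j$ and $-\bar z_j$. Then $\Xi_\ell$ consists of the inverse eigenvalues, rescaled to unit density, of the operator in $L^2(\Gamma_f)$ with kernel
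\begin{equation}
\mathcal G(t,t')=4\pi i\sum_j\frac{z_j^2}{f'(z_j)\,(t^2-z_j^2)(t'^2-z_j^2)} .
\label{kernelG}
\end{equation}

\begin{corollary}
Fix any $h/b\in(0,1)$.

(i) As $k\to\infty$, the unfolded eigenphases of the billiard matrix \eqref{B} converge to $\Xi_\ell$ with $\ell(dt)=t\,dt/\sqrt{1-t^2}$. For rational $h/b$ this holds for both the reduced and the full matrix.

(ii) Let the channel lengths be $\Lambda a_\beta$, and take the levels given by the deterministic quantisation condition of \cite{B2} restricted to propagating modes. Unfold them around a momentum chosen uniformly in $[k_0,k_0+1]$. As $\Lambda\to\infty$ and then $k_0\to\infty$, they converge to $\Xi_\ell$ with $\ell(dt)=2dt/(\pi\sqrt{1-t^2})$. For irrational $h/b$ the $a_\beta>0$ are arbitrary. For rational $h/b$, either $a_2=a_3$ and the trivial levels are removed, or the $a_\beta$ are rationally independent.
\end{corollary}

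The text is organised as follows. Section~\ref{reduction} expresses the levels through an interpolating polynomial, and Section~\ref{exact} gives the exact distribution of this polynomial. Section~\ref{limit} constructs $f$ and $\Gamma_f$. The Theorem is proved in Section~\ref{spectrum} and the Corollary in Section~\ref{billiards}. Section~\ref{summary} collects the conclusions and says what remains unproved. The Pfaffian calculation and the estimates derived from it are in the Appendices.

Averages are written $\langle\cdot\rangle$, and $\|\cdot\|$ applied to a matrix is the Hilbert-Schmidt norm. A quantity depending on $N$ and on a small parameter is called \emph{negligible} if it tends to zero in probability when first $N\to\infty$ and then the parameter tends to zero. For independent fair signs $\tau_j$ and vectors $y_j$ in a Hilbert space, we use the Paley-Zygmund inequality
\begin{equation}
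\PP\Big(\big\|\textstyle\sum\tau_jy_j\big\|^2\geq\frac12\sum\|y_j\|^2\Big)\geq\frac1{12}.
\label{PZ}
\end{equation}

\section{Reduction to an interpolation problem}\label{reduction}

\subsection{Hermitian form of the secular equation}

We may assume that $N$ is odd. Indeed, if a node $t_{N+1}\to0$ of zero weight is appended, $S$ tends to $S\oplus(\pm1)$. A sufficiently small extra node therefore changes the law of $\Xi_N$ as little as we wish, and it preserves (R1)--(R3).

The matrix $U=e^{i\Phi/2}Se^{i\Phi/2}$ is symmetric and unitary, so
\begin{equation}
\mathsf C=i\,\frac{1+U}{1-U},\qquad G=\pi\,\hat\ell^{1/2}\,\mathsf C\,\hat\ell^{1/2}
\end{equation}
are real symmetric. By (R2), $\max\ell_\mu\to0$. For bounded $E$, Eq.~\eqref{secular} becomes $\det(1-T\mathsf C)=0$ with $T=\tan(\pi E\hat\ell)$. For $E>0$ the min-max principle shows that the positive eigenvalues of $T^{1/2}\mathsf CT^{1/2}$ increase with $E$ and equal $E\lambda_j(1+o(1))$, where $\lambda_j$ are the positive eigenvalues of $G$. Negative $E$ is treated in the same way. It is thus sufficient to find the limit of the points $E_j=1/\lambda_j$.

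\subsection{Polynomial solutions}

For a finite set $Y$ of positive numbers put $\omega_Y(z)=\prod_{t\in Y}(z^2-t^2)$. Let $Y_N=\{t_1,\dots,t_N\}$ and $\omega=\omega_{Y_N}$. If $Q$ is a polynomial of degree less than $N$, the partial fraction expansion of $Q(z)/\prod_\nu(z+x_\nu)$ at $z=x_\mu$ gives
\begin{equation}
\sum_\nu S_{\mu\nu}\kappa_\nu Q(-x_\nu)=(-1)^{N-1}\kappa_\mu Q(x_\mu),\qquad
\frac1{\kappa_\mu}=L_\mu\prod_{\nu\neq\mu}(x_\mu-x_\nu),\qquad\frac1{\kappa_\mu^{2}}=\omega'(x_\mu).
\label{graph}
\end{equation}
Hence the fixed vectors of $B$ are the vectors $\kappa_\mu Q(-x_\mu)$ for which
\begin{equation}
e^{i\Phi_\mu}Q(x_\mu)=Q(-x_\mu),\qquad\mu=1,\dots,N.
\label{interp}
\end{equation}
We say that a polynomial is of real type if it equals $p(iz)$ with $p$ real. For such polynomials \eqref{interp} prescribes the argument at each node modulo $\pi$.

Almost surely $\det(1-B)\neq0$. Then a non-zero solution of \eqref{interp} of real type and of degree at most $N+1$ cannot vanish at $z=2$, since it could be divided by $z^2-4$. So these solutions form a real two-dimensional space, with a basis fixed by
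\begin{equation}
P_1(2)=e^{i\theta}\sqrt{\omega(2)},\qquad P_2(2)=ie^{i\theta}\sqrt{\omega(2)} .
\end{equation}
We take $\theta$ uniform and independent of the $\Phi_\mu$. The polynomial $P_2(z)P_1(-z)-P_2(-z)P_1(z)$ is odd, has degree at most $2N+1$ and vanishes at the nodes. It therefore equals $iz\omega(z)$. Define
\begin{equation}
\mathcal F_{jk}(z)=\frac{P_j(z)P_k(-z)+P_j(-z)P_k(z)}{2\omega(z)},\qquad
f=\mathcal F_{11},\qquad W=\frac{\mathcal F_{12}}{f},\qquad m_\mu=\res_{x_\mu}f .
\end{equation}
Then $m_\mu=\kappa_\mu^2|P_1(t_\mu)|^2$, $\mathcal F(2)=1$, and
\begin{equation}
\det\mathcal F=\frac{z^2}4,\qquad Z\equiv\frac{P_2}{P_1}=W+\frac{iz}{2f}.
\label{detF}
\end{equation}

For $Q$ of real type and degree less than $N$ put $v_\mu=\kappa_\mu e^{i\Phi_\mu/2}Q(x_\mu)$. By \eqref{graph} $U\bar v=v$, which means $\mathsf C\,\Ima v=-\Rea v$. Choose
\[
Q(z)=P_1(z)\,\frac{W(t_\nu)-Z(z)}{z^2-t_\nu^2}.
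\]
Since $\kappa_\mu e^{i\Phi_\mu/2}P_1(x_\mu)=\pm\sqrt{m_\mu}$, all $v_\mu$ with $\mu\neq\nu$ are real. By \eqref{detF} $\Ima Z'(x_\nu)=x_\nu/(2m_\nu)$, so $\Ima v_\nu=\mp1/(4\sqrt{m_\nu})$. This determines column $\nu$ of $\mathsf C$. After conjugation by a diagonal matrix of signs,
\begin{equation}
G_{\mu\nu}=4\pi\sqrt{\ell_\mu m_\mu\ell_\nu m_\nu}\;\frac{W(t_\nu)-W(t_\mu)}{t_\mu^2-t_\nu^2},
\label{loewner}
\end{equation}
with the limiting value of the fraction on the diagonal.

The function $W$ is even, bounded at infinity and zero at $z=2$. By \eqref{detF} its residue at a zero $z_j$ of $P_1$ is $iz_j/(2f'(z_j))$. Thus
\begin{equation}
W(z)=\sum_j\frac{iz_j^2}{f'(z_j)}\Big(\frac1{z^2-z_j^2}-\frac1{4-z_j^2}\Big).
\label{Wsum}
\end{equation}
Consequently $G$ is exactly the operator with kernel \eqref{kernelG} in $L^2(M_N)$, where $M_N$ is the $(1,1)$ entry of the matrix measure
\begin{equation}
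\mathcal M_N=\sum_\mu\ell_\mu\,(\res_{x_\mu}\mathcal F)\,\delta_{t_\mu}
=\sum_\mu\ell_\mu m_\mu\begin{pmatrix}1&W(t_\mu)\\W(t_\mu)&W(t_\mu)^2\end{pmatrix}\delta_{t_\mu}.
\end{equation}

\subsection{Averaging over the auxiliary angle}

A shift of $\theta$ conjugates $\mathcal F$ and $\mathcal M_N$ by a rotation, so their joint law is rotation invariant. For fixed $\Phi$ and $z$, the average over $\theta$ alone gives
\begin{equation}
\PP\big(|f(z)|\leq\epsilon|z|\big)\leq C\epsilon,\qquad\PP\big(|W(z)|\geq1/\epsilon\big)\leq C\epsilon
\label{rotation}
\end{equation}
with an absolute constant. To see this, regard $P_1(\pm z)/\sqrt{\omega(z)}$ as two linear forms in $(\cos\theta,\sin\theta)$. Their determinant has modulus $|z|$. Let $d_\pm$ be the chordal distances on the projective line from $(\cos\theta,\sin\theta)$ to the zeros of these forms, and let $d_0\leq d_++d_-$ be the distance between the zeros. Then $|f(z)|=|z|d_+d_-/d_0\geq\frac12|z|\min d_\pm$ and $|Z(\pm z)|\leq1/d_\pm$, while $\PP(d_\pm\leq\epsilon)\leq C\epsilon$. The argument applies to any odd number of nodes, and to the auxiliary point $5$ in place of $2$.

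\section{Exact distribution of the interpolating polynomial}\label{exact}

Let $Y$ be any set of $n$ positive numbers, with $n$ even. Prescribe independent uniform values of $\arg P(t)$ modulo $\pi$ for $t\in Y$. By \eqref{graph} there is almost surely no solution of degree less than $n$. Hence there is a unique solution $P(z)=p(iz)$ with $p$ real, monic and of degree $n$. Denote its law by $\PP_Y$, and put
\[
R(z)=P(z)P(-z),\qquad F=R/\omega_Y .
\]
Up to a real factor, $P_1$ has the law $\PP_{Y_N\cup\{2\}}$.

If $\xi_j$ are the roots of $p$, then $\partial\arg P(t)/\partial\xi_j=t/(t^2+\xi_j^2)$. The Jacobian is a Cauchy determinant, and
\begin{equation}
d\PP_Y=\frac{c(Y)\,d\lambda_n}{\prod_{t\in Y}R(t)},\qquad
c(Y)=\prod_{t\in Y}t\prod_{t<t'}(t'^2-t^2),\qquad
d\lambda_n=\frac1{\pi^{n}}\prod_{j<k}|\xi_j^2-\xi_k^2|\,d\xi .
\label{density}
\end{equation}
Here $d\xi$ contains $d\xi_j$ for each real root and $2d^2\xi_j$ for each conjugate pair, and one sums over the number of real roots. Three consequences will be used.

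\emph{Independent signs.} The density is unchanged when a real root or a conjugate pair changes sign. Label these groups of roots by the zeros $\zeta$ of $f$ in the closed first quadrant. Since $f'$ is odd, \eqref{loewner} and \eqref{Wsum} become
\begin{equation}
W=\sum_\zeta\tau_\zeta W_\zeta,\qquad G=\sum_\zeta\tau_\zeta G_\zeta .
\label{signs}
\end{equation}
The terms $W_\zeta$ and $G_\zeta$ depend only on $f$, and each $G_\zeta$ is real symmetric of rank at most two. Given $f$, the $\tau_\zeta$ are independent fair signs.

\emph{Exchange of nodes.} Let $Y'$ be obtained from $Y$ by replacing $t$ with $w$. For any function $\Psi\geq0$ of the polynomial, the ratio $c(Y)/c(Y')$ gives
\begin{equation}
\Big\langle\frac{|\res_tF|}{|F(w)|}\,\Psi\Big\rangle_Y=\frac{|w^2-t^2|}{2w}\,\langle\Psi\rangle_{Y'} .
\label{exchange}
\end{equation}

\emph{Averages of ratios.} Let $\sigma(s)=(-1)^{\#\{t\in Y:\,t>s\}}$, and define
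\begin{gather*}
u_z(s)=\frac s{s^2-z^2},\qquad
\varpi_w(s)=\frac{|\Ima w|}\pi\Big(\frac1{|s-w|^2}+\frac1{|s+w|^2}\Big),\\
[g_1,g_2]_\sigma=\int_0^\infty\!\!\int_0^\infty\sigma(s)\sigma(s')\sgn(s'-s)\,g_1(s)g_2(s')\,ds\,ds' .
\end{gather*}
Appendix~\ref{appA} shows that, for non-real points of the right half-plane in general position,
\begin{equation}
\det\big[u_{z_k}(w_i)\big]\,\Big\langle\prod_{k=1}^m\frac{F(z_k)}{F(w_k)}\Big\rangle_Y=\Pf K .
\label{ratio}
\end{equation}
The antisymmetric matrix $K$ is indexed by $w_1,z_1,\dots,w_m,z_m$ and has the entries
\begin{align}
K_{11}(w,w')&=A(w,w')-[\varpi_w,\varpi_{w'}]_1+[\varpi_w,\varpi_{w'}]_\sigma,\nonumber\\
K_{12}(w,z)&=u_z(w)+\mathcal R(w,z),\qquad\mathcal R(w,z)=-\int_0^\infty\varpi_wu_z\,ds-\tfrac12[\varpi_w,u_z']_\sigma,\label{K}\\
K_{22}(z,z')&=\tfrac12\int_0^\infty u_z'u_{z'}\,ds+\tfrac14[u_z',u_{z'}']_\sigma .\nonumber
\end{align}
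The function $A$ is given in \eqref{A} and does not depend on $Y$. The nodes thus enter only through integrals of $\sigma$ against smooth functions. This is the origin of universality.

Formula \eqref{ratio} gives the joint cumulants $\kappa^{(m)}$ of $j(w)=-F'(w)/(2F(w))$. Put $\delta_k=1/u_{z_k}(w_k)$, so that $F(z_k)/F(w_k)=1+\delta_kj(w_k)+O(\delta_k^2)$. Multiply \eqref{ratio} by $\prod\delta_k$ and take logarithms modulo all $\delta_k^2$. By Cauchy's formula the determinant becomes $\prod_{i<k}(1-\delta_i\delta_ku_{w_k}(w_i)u_{w_i}(w_k))$. Therefore
\begin{align}
\kappa^{(1)}(w)&=\mathcal R(w,w),\nonumber\\
\kappa^{(2)}(w,w')&=u_{w'}(w)u_w(w')-K_{12}(w,w')K_{12}(w',w)-K_{11}(w,w')K_{22}(w,w').
\label{cumulants}
\end{align}
For $m\geq3$, $\kappa^{(m)}$ is the sum of the $2^{m-1}(m-1)!$ terms of $\Pf K$ at $z_k=w_k$ which join the $m$ points into one cycle. In every such term each point occurs once as an argument of type 1 and once as an argument of type 2.

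\section{Limit of the interpolation problem}\label{limit}

\subsection{The function $f$}

Call $Y$ admissible if it has an even number of elements and is obtained from $Y_N$ by deleting a bounded number of nodes and adding a fixed set $O\subset\{2,3,4\}$. Let $\hat f$ be the multiple of $F\omega_O$ with $\hat f(5)=1$. It is holomorphic outside $[-1,1]$ and non-negative on $(1,\infty)$. Let $\hat m_\nu$ be the moduli of its residues. By \eqref{exchange},
\begin{equation}
\langle\hat m_\nu\rangle\leq C .
\label{firstmoment}
\end{equation}

\begin{lemma}\label{lemf}
For admissible sets with a given $O$, the mean of $\sup|\hat f|$ over a compact subset of $\mathbb C\setminus[-1,1]$ is bounded. The function $\hat f$ converges in law, locally uniformly, to a limit which depends only on $O$. At each fixed real $w>1$ the limit is almost surely positive.
\end{lemma}

\begin{proof}
By the last remark of Appendix~\ref{appA}, the average $\langle F(6)/F(5)\rangle$ is bounded. So is the holomorphic function $(z^2-z'^2)\langle F(z)F(z')/(F(5)F(6))\rangle$, on compact sets avoiding $[-1,1]$ and $\pm O$. Cauchy's estimates remove the factor $z^2-z'^2$. Taking $z'=\bar z$ and using the Schwarz inequality gives $\langle|\hat f(z)|\rangle\leq C$. The Cauchy integral then gives the first claim, and tightness follows.

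By (R1), $\sigma$ tends weakly to a function $\sigma_\infty$ which vanishes on $(0,1)$ and is determined by $O$ on $(1,\infty)$. Consider the statistics
\begin{equation}
X=\int\psi(w)j(w)\,d^2w ,
\label{X}
\end{equation}
where $\psi$ is bounded and compactly supported in $\{\Rea w>0,\ \Ima w\neq0\}$. They are continuous functions of $\hat f$, and together they determine it.

On the support of $\psi$ the kernels \eqref{K} converge. They are dominated by $C/|w-w'|+C/|w-\bar w'|$, and so is $\kappa^{(2)}$, in which the double pole cancels. This dominating kernel defines a bounded operator whose third power has a bounded kernel. Hence the cumulants of $X$ converge and are bounded by $C^mm!$. The method of moments identifies the limit.

Finally, \eqref{ratio} with $m=1$ gives $\langle1/\hat f(w+\epsilon)\rangle\leq C/\epsilon$, even when $w\in O$. The bound passes to the limit. A zero at $w$ would be at least double, and would contradict this bound if it had positive probability.
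\end{proof}

For $Y=Y_N\cup\{2\}$ it follows that $f=\hat f/\hat f(2)$ converges in law. Its limit is the function $f$ of the Introduction. By \eqref{firstmoment} and rotation invariance, the pair $(\mathcal F,\mathcal M_N)$ is tight.

The next bound is proved in Appendix~\ref{appB}. The typical size of $|\hat f(t+ir)|$ is $r^{-1/2}$.

\begin{lemma}\label{lemgrowth}
There are $c_1,r_0>0$ such that, for admissible $Y$, $t\in I$ and $N^{-c_1}\leq r\leq r_0$,
\[
\PP_Y\big(|\hat f(t+ir)|>r^{-2/3}\big)\leq C/\ln^2r .
\]
\end{lemma}

\subsection{Boundary values}

For $\varphi\in C_c^\infty(0,1)$ put $V_\varphi(z)=\int\varphi(s)\ln(z^2-s^2)\,ds$. In this subsection $\hat f$ denotes the limit in Lemma~\ref{lemf}, and functions are considered up to constant factors.

\begin{lemma}\label{lemgauss}
For real $\varphi$ with $\int\varphi=0$, the variables
\[
H_\eta(\varphi)=\frac1\eta\int_\eta^{2\eta}ds\int\varphi(t)\ln|\hat f(t+is)|\,dt
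\]
converge in $L^2$ as $\eta\to0$. The limit $H$ is a Gaussian field, defined modulo constants, with mean $\frac12\ln t+\ln|\omega_O(t)|$ and covariance $-\ln|t^2-t'^2|$. Weighting the law of $\hat f$ by $e^{H(\varphi)}/\langle e^{H(\varphi)}\rangle$ gives the law of $\hat fe^{-V_\varphi}$.
\end{lemma}

\begin{proof}
The mean follows from \eqref{mean}. For $\eta/2\leq\eta'\leq\eta$, integration of the vertical derivative writes $H_\eta-H_{\eta'}$, up to a constant, as a statistic \eqref{X}. Its test function is bounded and supported at heights of order $\eta$. By \eqref{cov} its variance is $O(\eta)$, which proves convergence.

Let $w\to t\in(0,1)$ with $w'$ fixed. Then $\varpi_w\to\delta_t$, and $\sigma_\infty=0$ near $t$. So \eqref{K} and \eqref{poisson} give $K_{11}(w,w')\to0$ and $K_{12}(w,w')\to0$. The kernels having $w$ as an argument of type 2 stay bounded, because $u_w$ is integrated against functions analytic near $t$. Thus every cycle through $w$ tends to zero. Among the cumulants of order at least two only the first term of $\kappa^{(2)}$ survives:
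\[
\mathrm{Cov}\Big(\frac{F'}F(t\pm i0),\frac{F'}F(w')\Big)=-\frac{4tw'}{(t^2-w'^2)^2}=-\partial_t\partial_{w'}\ln(w'^2-t^2).
\]

Let $H_0=H(\varphi)-\langle H(\varphi)\rangle$. For a real statistic $X$, let $\Delta X$ be its change under $\hat f\to\hat fe^{-V_\varphi}$. Integration by parts in $t$ now gives $\langle H_0X^m\rangle=m\,\Delta X\langle X^{m-1}\rangle$. Since $X$ has a finite exponential moment, analytic continuation yields $\langle H_0e^{iX}\rangle=i\Delta X\langle e^{iX}\rangle$.

Replace $X$ by $X+sH_\eta(\varphi)$ and let $\eta\to0$. This gives a linear differential equation in $s$, with the solution
\[
\langle e^{isH_0+iX}\rangle=e^{-s^2q/2-s\Delta X}\langle e^{iX}\rangle,\qquad q=-\iint\varphi(t)\varphi(t')\ln|t^2-t'^2|\,dt\,dt' .
\]
So $H_0$ is Gaussian with variance $q$ and is independent of $\hat fe^{H_0V_\varphi/q}$. This implies the last claim.
\end{proof}

\subsection{The measure $M_N$}

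We first show that $M_N$ does not concentrate near a node. The truncation below is modelled on the exclusion of thick points in \cite{berestycki}.

\begin{lemma}\label{lemlocal}
Let $Y$ be admissible, and let $t\in I$ satisfy $\#\{t_\nu\in Y:|t_\nu-t|\leq r\}\leq DNr$ for all $r>0$. Then
\[
\frac1N|\hat f(t)|+\frac1N\sum_{|t_\nu-t|<\rho}\frac{\hat m_\nu}{|t_\nu-t|}
\]
is negligible as $\rho\to0$, uniformly in $t$ and $Y$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event that $|\hat f(t+ir)|\leq r^{-2/3}$ for all dyadic $r\in[N^{-c_1},2\rho]$. By Lemma~\ref{lemgrowth} it fails with probability $O(1/|\ln\rho|)$.

For a given $\nu$ take the smallest such $r\geq|t_\nu-t|$, and use \eqref{exchange} to replace $t_\nu$ by $5$. On $\mathcal E$ the function $R/\omega_{Y\setminus\{t_\nu\}}$, normalised at $5$, has modulus at most $Cr^{1/3}$ at $t+ir$. By \eqref{rotation} this has probability at most $Cr^{1/3}$ under the new law. Hence $\langle\hat m_\nu1_{\mathcal E}\rangle\leq Cr^{1/3}$.

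On $\mathcal E$, a dyadic shell therefore contributes $O(r^{1/3})$ to the mean of the second term, and the innermost region contributes $O(N^{-c_1/3}\ln N)$. So the second term is negligible.

For the first term write
\begin{equation}
\hat f(z)=\Pi(z)+\sum_\nu\frac{\pm2t_\nu\hat m_\nu}{z^2-t_\nu^2}.
\label{fractions}
\end{equation}
The polynomial $\Pi$ has degree at most six. By Lemma~\ref{lemf} and \eqref{firstmoment} its coefficients have mean modulus $O(N)$. Take $r=N^{-c_1}$. Then $|\hat f(t)-\hat f(t+ir)|/N$ is at most $C$ times the second term plus a variable of mean $O(r/\rho^2)$. Finally, $|\hat f(t+ir)|/N\to0$ by Lemma~\ref{lemgrowth}.
\end{proof}

Under any admissible law $\PP_Y$ one can define $f=R/\omega$, $m_\nu=R(t_\nu)/|\omega'(t_\nu)|$ and $M_N$, using all the nodes of $Y_N$. Suppose that a good node $t_\mu$ has been deleted and that the other deleted nodes stay away from it. Lemma~\ref{lemlocal} says that
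\begin{equation}
M_N\big([t_\mu-\rho,t_\mu+\rho]\big)/f(5)\quad\text{is negligible under }\PP_Y,\text{ uniformly in }\mu .
\label{local}
\end{equation}
Condition (R3) is used only through \eqref{local}.

We need one result on Gaussian multiplicative chaos \cite[Theorem 1.1]{berestycki}. Let $H_\epsilon$ be the mollification at scale $\epsilon$ of a centred Gaussian field on an interval, whose covariance is $-\ln|t-t'|$ plus a continuous function. If $\ell$ has bounded density, then $\exp(H_\epsilon-\frac12\langle H_\epsilon^2\rangle)\ell$ converges weakly in probability, and its integrals converge in $L^1$. The limit has no atoms \cite{RV}.

Fix $\varphi_0\in C_c^\infty(0,1)$ of integral one and a mollifier $\varphi_{t,\epsilon}$ centred at $t$. Define
\begin{equation}
\Gamma_f(dt)=\lim_{\epsilon\to0}\epsilon^{1/2}\,e^{H(\varphi_{t,\epsilon}-\varphi_0)}\,\ell(dt),
\label{Gamma}
\end{equation}
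where $H$ is the boundary field of $f$. The limits in $\eta$ and $\epsilon$ are taken along fixed, rapidly decreasing sequences, and $\Gamma_f=0$ if they do not exist. Thus $\Gamma_f$ is a Borel function of $f$.

\begin{lemma}\label{lemM}
In every subsequential limit $(f,M)$ of $(f,M_N)$ under $\PP_{Y_N\cup\{2\}}$, the measure $M$ has no atoms, and $M=\gamma\Gamma_f$ with a random number $\gamma\geq0$.
\end{lemma}

\begin{proof}
By \eqref{firstmoment}, the nodes which are not good carry arbitrarily little mass. For good nodes, replace $t_\mu$ by $3$ using \eqref{exchange}, and apply \eqref{local}. This shows that the mean of
\[
\frac1{f(3)}\int M_N(dt)\,\min\Big(1,\frac{M_N([t-\rho,t+\rho])}{f(5)}\Big)
\]
tends to zero as $N\to\infty$ and then $\rho\to0$. Hence $M$ has no atoms.

Let $O=\{2,3,4\}$, and let $f_*$ be the corresponding limit function. Take continuous $g_1,g_2\geq0$ with disjoint compact supports in $(0,1)$, and a bounded continuous function $\Psi$ of $f/f(5)$. Replacing two nodes by $3$ and $4$ in \eqref{density} and passing to the limit gives
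\begin{equation}
\Big\langle\frac{M(g_1)M(g_2)}{f(3)f(4)}\Psi(f)\Big\rangle=C\iint g_1(t)g_2(t')\frac{|\omega_O(t)\omega_O(t')|}{|t^2-t'^2|}
\Big\langle\Psi\Big(\frac{f_*}{(z^2-t^2)(z^2-t'^2)}\Big)\Big\rangle\ell(dt)\ell(dt').
\label{two}
\end{equation}
The passage to the limit requires uniform integrability of $M_N(g_1)M_N(g_2)/(f(3)f(4))$. It suffices that this variable be tight under the laws with two good nodes replaced. That follows from \eqref{local} near the two nodes, from \eqref{firstmoment} away from them, and from the positivity in Lemma~\ref{lemf}.

Let $V=V_{\varphi_0}$, and let $\mathbb Q$ be the law of $f_*e^{-2V}$. Under $\mathbb Q$ the field $H(t)-H(\varphi_0)$ is Gaussian by Lemma~\ref{lemgauss}. Up to constants, its mean and covariance are
\[
\tfrac12\ln t+\ln|\omega_O(t)|-2\Rea V(t),\qquad-\ln|t^2-t'^2|+\Rea V(t)+\Rea V(t').
\]
So the limit \eqref{Gamma} exists under $\mathbb Q$, and its mean is proportional to $|\omega_O|e^{-\Rea V}\ell$.

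By Lemma~\ref{lemgauss} and the $L^1$ convergence, weighting by $\Gamma_f(dt)$ multiplies $f$ by $e^{V}/(z^2-t^2)$ (cf.\ the description of chaos by random shifts in \cite{shamov}). This in turn multiplies $\Gamma_f(dt')$ by the exponential of the covariance. Applying the rule twice shows that the right-hand side of \eqref{two} is a constant times
\[
\int\Gamma_f(g_1)\Gamma_f(g_2)\Psi(f)\,d\mathbb Q .
\]

This is an equality of two measures in the variables $(f,t,t')$ for $t\neq t'$. It extends to $t=t'$ because neither $M$ nor $\Gamma_f$ has atoms. In particular, $\Gamma_f\neq0$ almost surely on the event $M\neq0$.

Now let $g_1,g_2$ be arbitrary continuous functions supported in $I$. Expand the square $[M(g_1)\Gamma_f(g_2)-M(g_2)\Gamma_f(g_1)]^2$ and average it with the weight $1/(f(3)f(4))$ over the event $\Gamma_f(I)\leq T$. By the equality of measures the result is zero for every $T$. Hence $M$ is proportional to $\Gamma_f$.
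\end{proof}

\section{Convergence of the spectrum}\label{spectrum}

\subsection{Matrix elements near the diagonal}

Let $G^\rho$ be obtained by multiplying $G_{\mu\nu}$ by a continuous cut-off with values in $[0,1]$, equal to zero for $|t_\mu-t_\nu|\leq\rho/2$ and to one for $|t_\mu-t_\nu|\geq\rho$.

\begin{lemma}\label{lemdiag}
The norm $\|G\|$ is tight, and $\|G-G^\rho\|$ is negligible.
\end{lemma}

\begin{proof}
The number $1/E$ is an eigenvalue of $G$ exactly when $B$, with the phases $\Phi_\nu+2\arctan(\pi E\ell_\nu)$, has a fixed vector $v$. The normalised eigenvector $\chi$ of $G$ then satisfies
\[
\chi_\nu^2\propto\ell_\nu(E)|v_\nu|^2,\qquad\ell_\nu(E)=\frac{\ell_\nu}{1+\pi^2E^2\ell_\nu^2}.
\]
These eigenvalues are almost surely simple. Otherwise some fixed vector vanishes at a node, and a polynomial of real type and of degree at most $N-3$ obeys the other $N-1$ conditions \eqref{interp}. Such polynomials, together with $E$ and the free phase, account for a set of phases of dimension at most $N-1$.

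We use spectral averaging over one phase, in the manner of \cite{SW}. When $\Phi_\mu$ makes a full turn, each $E$ is met once. At that moment $|v_\nu|^2\propto m_\nu$, where the polynomial has the law $\PP_\mu\equiv\PP_{Y_N\setminus\{t_\mu\}}$. First-order perturbation theory gives $|dE/d\Phi_\mu|=\chi_\mu^2/(2\pi\ell_\mu(E))$. Hence
\begin{equation}
\Big\langle\sum_j\chi_{j\mu}^2\,\Psi(E_j,\chi_j^2)\Big\rangle=\int\ell_\mu(E)\,\langle\Psi(E,\chi^2)\rangle_\mu\,dE .
\label{palm}
\end{equation}
Summing over $\mu$ shows that the mean density of the $E_j$ is at most one. So $\|G\|^2=\sum E_j^{-2}$ is tight.

Next, the total mass $|M_N|$ is not small under $\PP_\mu$. By \eqref{density}, $d\PP_\mu=m_\mu\,d\mathbb M$ with a measure $\mathbb M$ independent of $\mu$. Here $f=\sum_\nu2x_\nu m_\nu/(z^2-t_\nu^2)$, so
\[
\sum_\mu\ell_\mu\PP_\mu\big(|M_N|<\epsilon f(5)\big)\leq\epsilon\int f(5)\,d\mathbb M=\epsilon\sum_\nu\frac{2x_\nu}{25-t_\nu^2}\leq\frac\epsilon{12},
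\]
because the last sum alternates.

Put $s_j=\sum_{|t_\mu-t_\nu|\leq\rho}\chi_{j\mu}^2\chi_{j\nu}^2$. The last estimate, \eqref{local} and \eqref{palm} show that $\sum_{|E_j|\leq T}s_j$ is negligible for each $T$. Finally,
\[
\|G-G^\rho\|\leq\sum_{|E_j|\leq T}\frac{\sqrt{s_j}}{|E_j|}+\Big(\sum_{|E_j|>T}E_j^{-2}\Big)^{1/2}.
\]
The first term is negligible by the Schwarz inequality, and the second has mean square at most $2/T$.
\end{proof}

Let $(\mathcal F,\mathcal M)$ be a subsequential limit. The density of $\mathcal M$ with respect to its trace has rank one almost everywhere. Indeed, by \eqref{loewner}, $\|G^\rho\|^2$ is a continuous quadratic function of $\mathcal M_N$. Suppose that the density were bounded below by a positive multiple of the identity on a set of positive measure. Tightness of $\|G\|$ would make $\iint|t-t'|^{-2}$ finite for the trace measure on this set. This is impossible for a non-zero measure without atoms, since pairs with $|t-t'|\leq1/n$ have mass at least $c/n$.

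Moreover, the $(1,1)$ entry of the density is positive almost everywhere. For a fixed $\mathcal M$ this can fail for only countably many rotations, and the law of $\mathcal M$ is rotation invariant.

\subsection{Zeros close to the nodes}

Call a zero $\zeta$ near if its distance from $[0,1]$ is less than $\delta$.

\begin{lemma}\label{lemW}
For fixed $z\notin[-1,1]$, the sum $\sum_{\rm near}|W_\zeta(z)|^2$ is negligible as $\delta\to0$.
\end{lemma}

\begin{proof}
\emph{Zeros near the ends.} By \eqref{rotation} and \eqref{PZ}, the sum $\sum_\zeta|W_\zeta(z')|^2$ is tight, uniformly in $z'$. For $y_0\in\{0,1\}$ each term has the form
\[
W_\zeta(z)=(4-z^2)\,\frac{e_0+e_1(z^2-y_0)}{q_\zeta(z)},\qquad q_\zeta(z)=(z^2-\zeta^2)(z^2-\bar\zeta^2),
\]
with real $e_0,e_1$. If $|\zeta^2-y_0|\leq\epsilon$ and $z'^2=y_0+3i\epsilon$, this form gives $|W_\zeta(z)|\leq C\epsilon|W_\zeta(z')|$. Such zeros therefore contribute at most $\epsilon^2$ times a tight variable.

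It remains to treat zeros with $\Rea\zeta\in I$ and $\eta=\Ima\zeta<\delta$. By \eqref{Wsum} and Lemma~\ref{lemf}, it suffices to show that the sum of $|\hat f'(\zeta)|^{-2}$ over them is negligible.

\emph{Removal of one zero.} Put $f_1=\hat f\,q_\zeta(5)/q_\zeta$, so that $|\hat f'(\zeta)|$ is comparable to $\eta|f_1(\zeta)|$. Separating one conjugate pair in \eqref{density} gives
\begin{equation}
\Big\langle\sum_\zeta\Psi(f_1,\zeta)\Big\rangle=\int\mathbb L(df_1)\int\frac{\Rea\zeta\,\Ima\zeta}{|\zeta^2-4|^2}\,|f_1(\zeta)|^2\,\Psi(f_1,\zeta)\,d^2\zeta .
\label{campbell}
\end{equation}
Here $\zeta$ ranges over the open quadrant, and $\mathbb L$ is a measure whose form is not needed.

Let $\mathsf D$ be the disc $|z-3-3i|\leq1$. Let $\mathcal B$ be the set of $f_1$ which have at most $T$ zeros in $\mathsf D$ and satisfy $\int_{\mathsf D}|f_1|^2\geq1/T$. For large $T$, Lemma~\ref{lemf} shows that with probability close to one we have $f(5)\leq T$ and $f_1\in\mathcal B$ for every near zero. Apply \eqref{campbell} to $\zeta\in\mathsf D$ and $f_1\in\mathcal B$, when the sum has at most $T+1$ terms. This gives
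\begin{equation}
\int_{\mathcal B}\Psi(|f_1(z')|)\,\mathbb L(df_1)\leq C_T\,\big\langle\Psi(C|\hat f(z')|)\big\rangle
\label{compare}
\end{equation}
for every increasing $\Psi\geq0$ and every $z'$ close to $I$.

\emph{Zeros with $\eta\leq N^{-2}$.} By \eqref{campbell} and \eqref{compare}, the mean of $\sum|\hat f'(\zeta)|^{-1}1_{\mathcal B}$ is at most $C_T\int\langle|\hat f(\zeta)|\rangle d^2\zeta$, taken over this strip. By \eqref{fractions}, $\langle|\hat f(\zeta)|\rangle\leq C\sum_\nu|\zeta-t_\nu|^{-1}$. So the integral is $O(N^{-1}\ln N)$.

\emph{Zeros with $N^{-2}<\eta<\delta$.} Consider all points $t+ir$ with dyadic $r\leq2\delta$, $t\in r\mathbb Z$ and $t$ within distance $r$ of $I$. By \eqref{rotation}, $|f|\geq r^{5/4}$ at all these points, except with probability $O(\delta^{1/4})$.

For a zero $\zeta$, take the smallest dyadic $r\geq\max(\eta,N^{-c_1})$ and the nearest such point $z'=t+ir$. Since $|q_\zeta(z')|\leq Cr^2$, we get $|f_1(z')|\geq cr^{-3/4}/T$. By \eqref{compare} and Lemma~\ref{lemgrowth}, the $f_1\in\mathcal B$ obeying this inequality have $\mathbb L$-measure at most $C_T/\ln^2r$. By \eqref{campbell}, the mean of $\sum|\hat f'(\zeta)|^{-2}$ on the events just described is at most
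\[
C_T\int_{N^{-2}}^\delta\frac{d\eta}{\eta\,\ln^2\max(\eta,N^{-c_1})}\leq C_T'\Big(\frac1{|\ln\delta|}+\frac1{\ln N}\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemG}
The sum $\sum_{\rm near}\|G_\zeta\|^2$ is negligible as $\delta\to0$.
\end{lemma}

\begin{proof}
It suffices to treat an arbitrary sequence $\delta_N\to0$ along an arbitrary subsequence. Reverse the signs of all near zeros, and mark the resulting objects by a tilde. This operation preserves the law of the polynomial and leaves $f$ and $M_N$ unchanged. By \eqref{PZ} we have to prove that $\|G-\tilde G\|\to0$ in probability.

Take a joint subsequential limit of $\mathcal F$, $\tilde{\mathcal F}$ and the $3\times3$ matrix measure $\mathbf w\mathbf w^TM_N$, where $\mathbf w=(1,W,\tilde W)^T$. By Lemma~\ref{lemW} and \eqref{detF}, the limits of $\mathcal F$ and $\tilde{\mathcal F}$ coincide. The two blocks $\mathcal M$ and $\tilde{\mathcal M}$ of the limiting measure have densities of rank one with positive $(1,1)$ entry. Hence this measure again has the form $\mathbf w\mathbf w^TM$, with two functions $W,\tilde W\in L^2(M)$.

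Apply Lemma~\ref{lemM} after a rotation by $\theta$. The measures $M^\theta=(\cos\theta+W\sin\theta)^2M$ and $\tilde M^\theta=(\cos\theta+\tilde W\sin\theta)^2M$ are multiples of the same measure determined by $\mathcal F$. Thus
\[
|\tilde M^\theta|\,M^\theta=|M^\theta|\,\tilde M^\theta
\]
almost surely for all rational $\theta$, and by continuity for all $\theta$. Differentiation at $\theta=0$ shows that $W-\tilde W$ is constant $M$-almost everywhere.

By \eqref{loewner}, $\|G^\rho-\tilde G^\rho\|^2$ is a continuous quadratic function of the $3\times3$ measure, and it vanishes when $W-\tilde W$ is constant. It therefore tends to zero for every $\rho$. Lemma~\ref{lemdiag} completes the proof.
\end{proof}

\subsection{The limiting operator}

Take a subsequence along which $(\mathcal F,\mathcal M_N)$ converges. Almost surely the limit $f$ has only simple zeros. Indeed, after a rotation it becomes
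\[
f(z)\,\big(\cos\theta+Z(z)\sin\theta\big)\big(\cos\theta+Z(-z)\sin\theta\big).
\]
Here $Z(z)\neq Z(-z)$ by \eqref{detF}, and the non-constant meromorphic function $Z$ has only countably many critical values. So multiple zeros occur for only countably many $\theta$. Similarly, $f/z^2$ does not vanish at infinity, because $\det\mathcal F=z^2/4$ prevents $\mathcal F$ from being bounded there.

Thus only finitely many zeros are not near, and they depend continuously on $f$ for all but countably many $\delta$. The part of $G$ which they generate has finite rank. Its spectrum is determined by the signs, the numbers $z_j$ and $f'(z_j)$, and the integrals $\int M_N(dt)/[(t^2-z_j^2)(t^2-z_k^2)]$. All these converge.

By Lemma~\ref{lemG} and Fatou's lemma, $\sum_\zeta\|G_\zeta\|^2<\infty$ in the limit. So the random series \eqref{kernelG} converges in Hilbert-Schmidt norm on $L^2(M)$. Lemma~\ref{lemG} and the Hoffman-Wielandt inequality now show that the spectrum of $G$ converges in law, as a square-summable sequence, to the spectrum of this operator.

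\subsection{Normalisation}

It remains to show that the factor $\gamma$ in $M=\gamma\Gamma_f$ does not depend on the sequence of nodes. For $L>0$ put
\[
g_L=\mathrm{Tr}\,\frac G{1-iLG}=\sum_j\frac{\lambda_j}{1+L^2\lambda_j^2}+i\sum_j\frac{L\lambda_j^2}{1+L^2\lambda_j^2}.
\]
Given $f$, the real part has mean zero, since reversing all signs changes $G$ into $-G$. Reversing one sign is a perturbation of rank at most two. By interlacing and Lidskii's inequality it changes $\Rea g_L$ by at most $C\min(1/L,\|G_\zeta\|)$. The Efron-Stein inequality gives
\[
\big\langle(\Rea g_L)^2\,\big|\,f\big\rangle\leq\frac C{L^2}\,\#\{\zeta\text{ not near}\}+C\sum_{\rm near}\|G_\zeta\|^2 .
\]
By Lemma~\ref{lemG}, $\Rea g_L$ is negligible as $1/L\to0$.

The imaginary part is then fixed by analyticity, as in the Lloyd model \cite{lloyd,AW}. Write $g_L$ in terms of $B$ instead of $U$, and let the variables $e^{i\Phi_\mu}$ range over the unit disc. Then $\Ima G\geq0$, so $g_L$ is bounded and holomorphic, with $\Ima g_L\geq0$. Its value at the origin is $g^0=\sum_\mu i\pi\ell_\mu/(1+\pi L\ell_\mu)$, which tends to $i\pi$. The mean value theorem gives
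\[
\langle g_L\rangle=g^0,\qquad\Big\langle\frac1{g_L+i\pi}\Big\rangle=\frac1{g^0+i\pi}.
\]
Put $y=\Ima g_L$. Since the real part is negligible, $\langle y\rangle\to\pi$ and $\langle1/(y+\pi)\rangle\to1/(2\pi)$ as $N\to\infty$ and then $L\to\infty$. Hence
\begin{equation}
\Big\langle\frac{(y-\pi)^2}{y+\pi}\Big\rangle=\Big\langle y-3\pi+\frac{4\pi^2}{y+\pi}\Big\rangle\longrightarrow0 .
\label{unit}
\end{equation}
In particular $M\neq0$, so $\gamma>0$ and $\Gamma_f\neq0$ almost surely.

Let $y_0(L)$ be the sum $\sum_jL\lambda_j^2/(1+L^2\lambda_j^2)$ for the operator \eqref{kernelG} on $L^2(\Gamma_f)$. Equation \eqref{unit} says that $\gamma y_0(\gamma L)\to\pi$ in probability. A logarithmic average is insensitive to a rescaling of $L$, so
\[
\frac1{\ln T}\int_1^T\arctan y_0(L)\,\frac{dL}L\longrightarrow\arctan\frac\pi\gamma
\]
in probability. Thus $\gamma$ is determined by $f$, the signs and $\ell$. The law of $f$ is universal by Lemma~\ref{lemf}. All subsequential limits of $\Xi_N$ therefore coincide, and they depend only on $\ell$.

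Stationarity passes to the limit. The limiting mean density $\bar d$ is at most one by Fatou's lemma. It is at least one because, in the limit, $\langle y\rangle=\pi\bar d$ for every $L$ while $y\to\pi$ in probability. The mean numbers of levels in intervals thus converge to those of the limit, so these numbers are uniformly integrable. Consequently $\langle\sum_j\varphi(E_j)\Psi(E_{j+n+1}-E_j)\rangle$ converges for continuous, compactly supported $\varphi$ and $\Psi$, the levels being ordered. This is the convergence of $P_n(s)$, and the Theorem is proved.

\section{Application to barrier billiards}\label{billiards}

\subsection{Irrational $h/b$ and reduced matrices}

Put $\alpha=h/b$ and $\vartheta=(kb/\pi)\sqrt{1-t^2}$. In this variable the nodes \eqref{nodes} are the positive multiples of $1$, $1/\alpha$ and $1/(1-\alpha)$. The number of them below $\vartheta$ has the parity of $[\vartheta]-[\alpha\vartheta]-[(1-\alpha)\vartheta]$, which equals $0$ or $1$. With the sawtooth function $\phi(x)=x-[x]-\frac12$ this gives
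\begin{equation}
\sigma=2\big(\phi(\vartheta)-\phi(\alpha\vartheta)-\phi((1-\alpha)\vartheta)\big).
\end{equation}
Replacing a triple by a single node does not change the parity, so the formula also holds for reduced matrices.

The primitive of $\sigma$ in $\vartheta$ is bounded. The Jacobian $|dt/d\vartheta|$ is monotone, and it is $O(N^{-1/2})$ for $t\geq N^{-1/2}$. The second mean value theorem gives (R1) with $c=1/2$.

The nodes are asymptotically uniform in $\vartheta$. Equal weights therefore satisfy (R2) with $\ell(dt)=t\,dt/\sqrt{1-t^2}$, whatever the value of $\alpha$.

An interval of length $r$ around a point of $I$ contains at most $CNr+3$ nodes. For (R3) it is thus enough that few nodes have a neighbour at $\vartheta$-distance less than $\epsilon$. For irrational $\alpha$, Weyl's equidistribution theorem shows that their limiting proportion is $O(\epsilon)$. For a reduced matrix there are none when $\epsilon$ is small. This proves part (i) in these cases.

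\subsection{The full matrix for rational $h/b$}

This matrix is the limit, at fixed $k$, of the matrices with ratio $\alpha'\to\alpha$ \cite{B2}. For $\alpha'\neq\alpha$ each triple splits into three nodes. Its two gaps are of the same small order $d$, and their ratio tends to $\alpha/(1-\alpha)$ or its inverse. For each $N$ we may take $\alpha'$ as close to $\alpha$ as we wish. Conditions (R1) and (R2) persist, and the nodes of $I$ outside the triples are good. It remains to check \eqref{local} when the deleted node $t=t_\mu$ belongs to a triple.

Let $\tilde Y$ be $Y$ without the other two members $t+de_1$ and $t+de_2$ of the triple. Seek the polynomial for $Y$ in the form
\[
P=\tilde P\,q,\qquad q(z)=z^2-t^2+d\,(i\gamma_1z+\gamma_2),
\]
with real $\gamma_1,\gamma_2$. At $d=0$ the conditions decouple. The polynomial $\tilde P$ solves the problem for $\tilde Y$, and the numbers $2te_j+\gamma_2+i\gamma_1t$, $j=1,2$, have prescribed independent uniform arguments. This system is almost surely non-degenerate, so the implicit function theorem solves it for small $d$. The limiting values of $\gamma_1,\gamma_2$ are tight, uniformly in $N$ and $t\in I$.

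Put $\tilde f=\tilde P(z)\tilde P(-z)/\omega_{\tilde Y\setminus O}$. On the triple both $|q|^2$ and $|\omega'/\omega_{\tilde Y\setminus O}|$ are of order $d^2$. So, as $d\to0$, the three values $m_\nu$ tend to tight multiples of $|\tilde f(t)|$. The other $m_\nu$ near $t$ tend to bounded multiples of $|\res_{t_\nu}\tilde f|/|t_\nu-t|$. Lemma~\ref{lemlocal} applies to $\tilde Y$ and $t$, and gives \eqref{local}. If the second node deleted in \eqref{two} also belongs to a triple, it receives its own factor $q$. This completes part (i).

\subsection{Long billiards}

The quantisation condition of \cite{B2} is $\det(1+B(k))=0$. For propagating modes $B(k)$ is conjugate to \eqref{B}, with
\[
\Phi_\mu=2\Lambda a_{\beta(\mu)}\,kt_\mu(k)+\Phi_\mu^0(k).
\]
Here $\beta(\mu)$ is the channel of the mode, and the $\Phi_\mu^0$ are independent of $\Lambda$ and smooth between thresholds.

Distinct functions $kt_\mu(k)$ have distinct branch points. Under the hypotheses of part (ii), every non-trivial integer combination of the $a_{\beta(\mu)}kt_\mu(k)$ is therefore a non-constant analytic function. By the Riemann-Lebesgue lemma, as $\Lambda\to\infty$ the phases become uniform, mutually independent and independent of $k$. This parallels the passage to a torus flow for quantum graphs \cite{BG}.

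On the scale of the mean spacing, which is of order $1/\Lambda$, the matrix $S$ is constant and the phases are linear in the momentum, up to errors $O(1/\Lambda)$. So the unfolded levels converge to the mixture over $k$ of the processes \eqref{secular} with
\[
\ell_\mu\propto a_{\beta(\mu)}/t_\mu .
\]

Except with probability $O(k_0^{-1/2})$, the momentum is at distance at least $k_0^{-1/2}$ from every threshold. Then $t_\mu\geq ck_0^{-3/4}$ and $\max\ell_\mu=O(k_0^{-1/4})$. In each channel the weights form Riemann sums for a multiple of $dt/\sqrt{1-t^2}$. Thus (R2) holds with the measure stated in part (ii), for all $a_\beta$ and $h/b$. The Theorem applies along every sequence of such momenta, and hence to the mixture. This proves part (ii).

\section{Summary}\label{summary}

The local spectral statistics of the barrier billiard matrices has a semiclassical limit. The proof has four steps.
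\begin{itemize}
\item The levels are expressed through a polynomial with random prescribed arguments at the nodes.
\item Averages of ratios for this polynomial are Pfaffians, which depend on the nodes only through the sign function $\sigma$.
\item For every barrier position $\sigma$ averages to zero. This produces one limiting function $f$ and its boundary measure $\Gamma_f$.
\item Zeros of $f$ close to the nodes do not affect the levels. The remaining zeros define the operator \eqref{kernelG}.
\end{itemize}
The consequences for billiards are as follows.
\begin{itemize}
\item The universality proposed in \cite{B2} for almost all parameters holds for the matrices \eqref{B} at every value of $h/b$, and it holds for the whole point process.
\item It includes the full matrix for rational $h/b$, which corresponds to the case left open in \cite{B2}.
\item For long billiards the limiting levels of the propagating-mode quantisation condition are independent of the position and the length of the barrier.
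\end{itemize}

Several questions are not settled here. The random phase approximation is not proved for a billiard of fixed shape. Evanescent modes are omitted, as in \cite{B2}. In the long limit they carry factors exponentially small in $\Lambda$ (see \cite{grieser} for the general theory). The limit is given as the spectrum of an operator, without closed formulas for $P_n(s)$. No claim is made that it is exactly semi-Poisson, or that the two processes in the Corollary coincide.

\appendix

\section{Derivation of the Pfaffian formula}\label{appA}

Put $y_j=-\xi_j^2$ and $\Delta(y)=\prod_{j<k}(y_j-y_k)$. The ratio $|\Delta(y)|/\Delta(y)$ is the ordering sign of the real $y_j$ times a factor $\pm i$ for each conjugate pair. De Bruijn's integration formulas \cite{bruijn}, summed over the number of real roots as done by Sinclair \cite{sinclair}, then give, for even $n$,
\begin{equation}
\int\frac{\det[g_i(y_j)]}{\Delta(y)}\,d\lambda_n=\Pf\Big[\int\frac{g_i(y_1)g_k(y_2)-g_i(y_2)g_k(y_1)}{y_1-y_2}\,d\lambda_2\Big].
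\label{bruijn}
\end{equation}
Pfaffian formulas for ratios of characteristic polynomials are known for the classical ensembles \cite{BS}. The calculation below adapts this idea to \eqref{density}.

For the functions $w/(w^2-y)$ and $w'/(w'^2-y)$, the entry in \eqref{bruijn} is
\[
A(w,w')=\frac{ww'(w'^2-w^2)}{\pi^2}\iint\frac{|p_1|\,dp_1\,dp_0}{R(w)R(w')},\qquad R(w)=(p_0-w^2)^2+p_1^2w^2 .
\]
These integrals converge absolutely in the right half-plane for $w'\neq w,\bar w$. Write $w=t+iv$ and $w'=t'+iv'$. Taking the $p_0$ integral by residues gives
\[
A=\frac1{2\pi}\sum_\pm\pm\int\sgn p_1\;\frac{\sgn(2v+p_1)-\sgn(2v'\pm p_1)}{w\pm w'+ip_1}\,dp_1 ,
\]
with symmetric limits at infinity. Hence
\begin{equation}
A=\frac2\pi\arctan\frac{t'-t}{|v|+|v'|}-\frac2\pi\arctan\frac{|v|-|v'|}{t+t'}
-\frac{i(\sgn v-\sgn v')}\pi\ln\frac{|w-w'|\,|w+\bar w'|}{|w-\bar w'|\,|w+w'|}.
\label{A}
\end{equation}
For real positive $t,t'$ this reduces to
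\begin{equation}
A(t,t')=\sgn(t'-t),\qquad A(w,t')=\int_0^\infty\sgn(t'-s)\,\varpi_w(s)\,ds .
\label{poisson}
\end{equation}

Consider the Cauchy determinant with entries $r/(r^2-y)$, where $r$ runs over $Y$ and the $w_i$, and $y$ runs over the $y_j$ and the $z_k^2$. It factorises as
\[
\det\Big[\frac t{t^2-y_j}\Big]\;\det\big[u_{z_k}(w_i)\big]\;\prod_k\frac{F(z_k)}{F(w_k)} .
\]
By \eqref{density}, its integral against $d\lambda_n/\Delta(y)$ is, up to sign, the left-hand side of \eqref{ratio}. Expanding it in the columns $z_k$ and using \eqref{bruijn} gives the Pfaffian of the matrix $A(r,r')$ bordered by the columns $u_{z_k}(r)$.

Order $Y$ increasingly. Its block $\mathsf E=[\sgn(t'-t)]$ has Pfaffian one. Put $\mathsf K(g_1,g_2)=\sum_{t,t'\in Y}g_1(t)(\mathsf E^{-1})_{tt'}g_2(t')$ and $A_w=A(w,\cdot)$. The Schur complement of $\mathsf E$ has the entries
\begin{equation}
K_{11}=A(w,w')+\mathsf K(A_w,A_{w'}),\qquad K_{12}=u_z(w)-\mathsf K(A_w,u_z),\qquad K_{22}=\mathsf K(u_z,u_{z'}).
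\label{schur}
\end{equation}
This proves \eqref{ratio}, the overall sign being fixed by the limit $z_k\to w_k$.

To evaluate $\mathsf K$, append two points $s,s'$ to $Y$. The Pfaffian of the enlarged sign matrix is $\sigma(s)\sigma(s')\sgn(s'-s)$. Taking the Schur complement again gives, for $e_s(t)=\sgn(t-s)$,
\begin{equation}
\mathsf K(e_s,e_{s'})=\big(\sigma(s)\sigma(s')-1\big)\sgn(s'-s).
\label{steps}
\end{equation}
Since $A_w=\int e_s\varpi_w(s)ds$ and $u_z=\frac12\int e_su_z'(s)ds$, Eqs.~\eqref{schur} and \eqref{steps} give \eqref{K}.

Formula \eqref{schur} is also valid for real $w_k\notin Y$ and for arbitrary $z_k$. By \eqref{steps}, $\mathsf K$ is uniformly bounded on functions which agree on $Y$ with functions of uniformly bounded size and variation. Its terms in \eqref{schur} are therefore bounded uniformly in $N$ and in real $w_k>1$, when the $z_k$ stay in a compact set avoiding $[-1,1]$ and $\pm O$.

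\section{Estimates of the cumulants}\label{appB}

Let $w,w'$ have real parts in a compact subinterval of $(0,1)$. Put $\eta=|\Ima w|\leq1$, $\eta'=|\Ima w'|\leq1$ and $d=|\Rea(w-w')|+\eta+\eta'$.

By (R1) and one integration by parts, replacing $\sigma$ by $\sigma_\infty$ changes the brackets in \eqref{K} by $O(N^{-c}\min(\eta,\eta')^{-3})$. This is $O(1)$ for $\eta,\eta'\geq\frac12N^{-c_1}$, where $c_1=c/3$. The brackets with $\sigma_\infty$ involve only $s,s'>1$. They are $O(1)$, and they are $O(\eta)$ when they contain $\varpi_w$.

Use $u_z(s)=\frac12[(s-z)^{-1}+(s+z)^{-1}]$ and extend the remaining integrals to the whole axis. Residues give, for $\Ima w>0$,
\[
\int_0^\infty\varpi_wu_{w'}\,ds=O(\eta)+\frac12\begin{cases}(\bar w-w')^{-1}+(w+w')^{-1},&\Ima w'>0,\\(w-w')^{-1}+(\bar w+w')^{-1},&\Ima w'<0.\end{cases}
\]
The error comes from the negative half-axis, where the Poisson kernel is $\eta$ times an analytic function and the contour can be moved away from $-w'$. In the same way $\int_0^\infty u_w'u_{w'}ds=O(d^{-2})$. Together with \eqref{A} this gives
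\begin{equation}
|K_{11}|\leq C+C\ln^+\frac d{|w-\bar w'|},\quad|K_{12}(w,w')|\leq\frac{C\eta}{d\,|w-w'|}+C,\quad|K_{22}|\leq\frac C{d^2},\quad|\mathcal R|\leq\frac Cd .
\label{bounds}
\end{equation}
By \eqref{cumulants},
\begin{equation}
|\kappa^{(2)}(w,w')|\leq\frac C{d^2}\Big(1+\ln^+\frac d{|w-\bar w'|}\Big)+\frac C{d\,|w-w'|},
\label{cov}
\end{equation}
and, for $\Ima w>0$,
\begin{equation}
\Big\langle\frac{F'(w)}{F(w)}\Big\rangle=\frac i{2\eta}+\frac1{2w}+O(\eta)+O(N^{-c}\eta^{-3}).
\label{mean}
\end{equation}
In the limit $N\to\infty$ these estimates hold for all $\eta,\eta'>0$, without the last error term.

\begin{proof}[Proof of Lemma~\ref{lemgrowth}]
Let $\mathcal D(r)$ be the mean of $\ln|\hat f|$ over the disc with centre $t+ir$ and radius $r/2$. By subharmonicity $\ln|\hat f(t+ir)|\leq\mathcal D(r)$. Fix a small $r_0$ and put $\mathcal L=\ln(1/r)$.

Integration along rays from $t$ writes $\mathcal D(r)-\mathcal D(r_0)$, up to a bounded constant, as a statistic $X$ of the form \eqref{X}. Its test function satisfies $|\psi|\leq C/\eta$ and is supported in the truncated cones $|\Rea w-t|\leq\eta$, $r/2\leq\eta\leq2r_0$. Equations \eqref{mean} and \eqref{cov} give $\langle X\rangle=\frac12\mathcal L+O(1)$ and $\mathrm{Var}\,X=O(\mathcal L)$.

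For the fourth cumulant use the measure $d^2w/\eta^2$, in which the cones have area $O(\mathcal L)$. Attach the remaining factor $\eta$ of each point to the kernel in which it is an argument of type 2. Call a kernel local if it decays exponentially in $|\ln(\eta/\eta')|$ and has at most inverse-distance or logarithmic singularities. By \eqref{bounds} the rescaled kernels are bounded as follows:
\[
K_{22}:\ \text{local},\qquad K_{12}(w,w'):\ \text{local}+C\eta',\qquad K_{11}:\ \text{local}+C .
\]

Expand a cycle of four points into these terms. A cycle of local kernels contributes $O(\mathcal L)$. Otherwise the non-local terms cut the cycle into chains. A chain with a free end of type 2 carries a factor $\eta$ and contributes $O(1)$. A chain with both free ends of type 1 contributes $O(\mathcal L)$ and contains at least two points, so there are at most two such chains. The fourth cumulant, and with it the fourth central moment, is therefore $O(\mathcal L^2)$.

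Markov's inequality gives $\PP(X-\langle X\rangle>\mathcal L/20)\leq C/\mathcal L^2$. By Lemma~\ref{lemf}, $\PP(\mathcal D(r_0)>\mathcal L/20)\leq Ce^{-\mathcal L/20}$. Since $\frac12+\frac1{10}<\frac23$, the lemma follows.
\end{proof}

\end{document}
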